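\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H\kern-5.2pt\mathcal H}
\newcommand{\bH}{\overline{\HH}}
\newcommand{\tH}{\widetilde{\HH}}
\newcommand{\core}{\mathcal C}
\newcommand{\tX}{\widetilde X}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\bE}{\overline E}
\newcommand{\hT}{\widehat T}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\newcommand{\hpi}{\widehat\pi}
\newcommand{\psp}{\pi_{\rm spin}}
\newcommand{\Psp}{\Pi_{\rm spin}}
\newcommand{\Pol}{\overline{\mathscr X}}
\newcommand{\Spin}{\mathscr X_{\rm spin}}
\newcommand{\bu}{\mathbf u}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
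\newcommand{\Oa}{\Omega_{\rm alg}}
\newcommand{\ga}{\gamma}
\newcommand{\ck}{{\checkmark}}
\newcommand{\RE}{\widetilde{R\!E}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\sq}{\hfill$\square$\smallskip}
\newcommand{\rmk}{{\bf Comment.\ }}

\begin{document}

\title[Nil-DAHA and Whittaker functions via matrices]
{Rank one nil-DAHA and Whittaker functions via $2\times2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main results of Cherednik and Orr on the
core subalgebra of the nil-DAHA of type $A_1$ and on the spinor
$q$-Whittaker functions. In a matrix presentation over the quantum
torus, the core subalgebra is described by two divisibility conditions,
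and its PBW theorem and induced modules can be read off from leading
terms. The Whittaker function becomes a symmetric matrix of Euler's
$q$-exponentials; its symmetries amount to their first order difference
equation. The theory for $|q|>1$ follows from that for $|q|<1$ by one
gauge transformation.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

The subject of this note is the algebraic theory of the nonsymmetric
(spinor) $q$-Whittaker function of type $A_1$, due to Cherednik and Orr
\cite{CO1}. They describe the core subalgebra of nil-DAHA, identify the
spinor representation of Cherednik and Ma \cite{ChM} with one of its
induced modules, and show that the Whittaker function is the kernel of
the transform taking the $q$-Hermite polynomials to their creation
operators.

These are Theorems 4.3, 4.8, 5.3 and 5.4 of \cite{CO1} (in the numbering
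of the arXiv version), presented in its introduction as the main result.
The heading ``Main theorem'' is given there to Theorem 6.1, on the case
$|q|>1$. We prove all five. They are, in the same order, Theorems
\ref{CORE}, \ref{HERM}, \ref{SPIN}, \ref{WHIT} and \ref{LARGE} below.

\medskip
{\bf Three observations.}
First, nil-DAHA can be realized by $2\times2$ matrices in variables $u,v$
with $uv=q^{1/2}vu$ in such a way that its order filtration comes from a
{\em grading} of matrices. In a suitable basis the core subalgebra is
$$
\mat{R}{vR}{uR}{R},\qquad
R=\C[q^{\pm1/4}]\lan u,v\ran/(uv-q^{1/2}vu).
$$
Second, if {\em both} arguments of the Whittaker function are written as
spinors, it becomes a symmetric matrix of $q$-exponentials, and its
difference equations say that three explicit matrices are symmetric.
Third, the basic operators for $|q|<1$ are products $UA$ with one fixed
matrix $U$. Those for $|q|>1$ are the products $AU$, with $u$ and $q$
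inverted.

\medskip
{\bf What is simplified.}
The proofs in \cite{CO1} go through the PBW theorem for the $q,t$-DAHA,
separate PBW theorems for two intermediate subalgebras, and a comparison
of explicit formulas in the induced and spinor modules. The symmetries of
the Whittaker function are taken from \cite{ChM}; they come from the
global spherical function of \cite{Ch2}, or from calculations with the
Pieri rules. The reproducing property then needs a resummation and the
norm formulas for the Macdonald polynomials. None of these steps is used
here. We quote only the standard recursion (\ref{rec}) and the explicit
formula (\ref{Eexpl}) for the Macdonald polynomials, in order to recognize
the objects that \cite{CO1} defines as limits. We also prove that the five
standard elements generate the core subalgebra, which is defined as an
intersection; this point is left implicit in \cite{CO1}.

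\medskip
{\bf Earlier work.}
The individual matrices are not new. Two of the three in (\ref{rho}) are
spinor operators from \cite{ChM}, and the third is the operator $\psp$
from Theorem 6.1 of \cite{CO1}. Mazzocco \cite{Mz1,Mz2} embedded the DAHA
of type $C^\vee C_1$ and several of its confluences into $2\times2$
matrices over a quantum torus. Closest to Section \ref{sec:mat} is Orr's
homomorphism from nil-DAHA to matrices over a $q$-Heisenberg algebra
\cite{Orr}. It is constructed from semi-infinite flag manifolds and the
Whittaker functions of \cite{CO2}, which are defined for any reduced root
system by a limit from the $q,t$-theory. In the symmetric theory,
$q$-commuting raising operators appear in the work of Di Francesco and
Kedem on quantum $Q$-systems \cite{DK}; our $u,v$ play the role of an
initial cluster there. The theorems below are those of \cite{ChM,CO1}.
Our contribution is their derivation from the three observations.

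\section{\sc Nil-DAHA via matrices}\label{sec:mat}
\subsection{\bf Definitions}
The ground ring is $\C_q=\C[q^{\pm1/4}]$. We call a $\C$-linear map
{\em antilinear} if it inverts $q^{1/4}$. The nil-DAHA $\bH$ has
generators $T,\pi,X^{\pm1}$ and relations
\begin{equation}\label{nil}
TT'=0,\quad \pi^2=1,\quad \pi X\pi=q^{1/2}X^{-1},\quad TX=X^{-1}T',
\end{equation}
where $T'=T+1$. Put
$$
\tpi=q^{-1/4}X\pi,\quad Y=\pi T,\quad Y'=T'\pi,\quad
\tX=\tpi T',\quad \tX'=T\tpi .
$$
Then $X=q^{1/4}\tpi\pi$, and in the generators $T,\pi,\tpi$ the relations
are
\begin{equation}\label{nil2}
TT'=0,\quad \pi^2=1=\tpi^2,\quad \tpi T'\pi=q^{1/2}\pi T\tpi .
\end{equation}
They are preserved by the change of sign of $\pi$, and by the antilinear
involution
$$
\theta:\quad T\leftrightarrow -T',\quad \pi\leftrightarrow-\tpi .
$$
Note that $\theta(Y)=\tX$, $\theta(Y')=\tX'$, $\theta(X)=X^{-1}$.

The {\em order} is defined by $\ord(H)\le m$ if $H$ is a linear
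combination of words in $T,\pi,\tpi$ containing $T$ at most $m$ times.

\subsection{\bf The matrices}
Let $\mathbb T$ be the $\C_q$-algebra generated by $u^{\pm1},v^{\pm1}$
with $uv=q^{1/2}vu$, and let $e_{ij}$ be the matrix units. Set
\begin{equation}\label{rho}
\begin{gathered}
\rho(T)=\mat{0}{0}{1}{-1},\qquad \rho(\pi)=\mat{0}{v}{v^{-1}}{0},\\
\rho(\tpi)=\mat{u^{-1}}{u-u^{-1}}{u^{-1}}{-u^{-1}} .
\end{gathered}
\end{equation}
Multiplying, we find
\begin{equation}\label{gens}
\begin{aligned}
\rho(\tX)&=ue_{11},&\quad \rho(Y)&=v(e_{11}-e_{12}),\\
\rho(\tX')&=ue_{22},& \rho(Y')&=v(e_{12}+e_{22}).
\end{aligned}
\end{equation}
The first three relations in (\ref{nil2}) clearly hold, and the last one
reads $uve_{12}=q^{1/2}vue_{12}$. So $\rho:\bH\to{\rm Mat}_2(\mathbb T)$
is a homomorphism.

We grade the algebra ${\rm Mat}_2(\mathbb T)$ by
$$
\deg(v^lu^me_{ij})=l+m+i-j .
$$
The {\em symbol} $[H]$ is the top homogeneous component of $\rho(H)$.
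One has $[AB]=[A][B]$ unless the right-hand side vanishes. The symbols
$$
[\pi]=ve_{12}+v^{-1}e_{21},\qquad [\tpi]=ue_{12}+u^{-1}e_{21}
$$
have degree $0$, and the following ones have degree $1$:
\begin{equation}\label{symb}
\begin{gathered}
{}[T]=e_{21},\quad [\tX]=ue_{11},\quad [\tX']=ue_{22},\\
{}[Y]=ve_{11},\quad [Y']=ve_{22}.
\end{gathered}
\end{equation}

\begin{proposition}\label{FAITH}
The elements $X^n\pi^a$ and $X^n\pi^aY^m\pi^b$, where $n\in\Z$, $m\ge1$
and $a,b\in\{0,1\}$, form a basis of $\bH$. The map $\rho$ is injective,
and $\ord(H)=\deg[H]$ for $H\ne0$.
\end{proposition}
{\it Proof.}
By (\ref{nil}), $TX=X^{-1}T+X^{-1}$ and $TX^{-1}=XT-X^{-1}$. Thus
$X^{\pm1}$ can be moved to the left in any word without increasing the
number of letters $T$, and the rest reduces to an alternating word in
$T,\pi$. So the elements of order $\le r$ are spanned by the $X^n\pi^a$
and the $X^n\pi^aY^m\pi^b$ with $m\le r$.

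We have $[X]=q^{1/4}\diag(uv^{-1},u^{-1}v)$. Up to powers of $q$, the
symbol of $X^n\pi^aY^m\pi^b$ is
$(uv^{-1})^{(-1)^an}\,v^{m-a+b}e_{1+a,1+b}$, of degree $m$. The symbol of
$X^n\pi^a$ has degree $0$ and first row $(uv^{-1})^nv^ae_{1,1+a}$. These
monomials are pairwise distinct, so the symbols are linearly independent.
All three claims follow. \sq

In particular, the graded algebra of any subalgebra of $\bH$ is the span
of the symbols of its elements.

\subsection{\bf Two representations}
The {\em polynomial representation} $\Pol$ is induced from the character
$T\mapsto0$, $\pi\mapsto1$ of the subalgebra $\lan T,\pi\ran$. By the
proposition, $\Pol=\C_q[\La^{\pm1}]$, where $\La^n=X^n(1)$. We write
$H_\La$ for the action of $H$; relations (\ref{nil}) give
$$
\pi_\La f(\La)=f(q^{1/2}\La^{-1}),\quad
T_\La f=\frac{s(f)-f}{1-\La^2},\quad\text{where } s(f)(\La)=f(\La^{-1}).
$$

A {\em spinor} is a column $\{f_1,f_2\}$ of two functions of $u$. The
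algebra $\bH$ acts on spinors through $\rho$, with
$vf(u)=f(q^{-1/2}u)$. (In \cite{CO1}, $u$ and $v$ are denoted by $X$ and
$\Gamma^{-1}$.) Let $\Spin$ be the span of $\{1,1\}$ and of $\{u^m,0\}$,
$\{0,u^m\}$ for $m\ge1$. Since $\{1,1\}$ is killed by $T$ and fixed by
$\pi$, there is a homomorphism $J$ from $\Pol$ to spinors with
$J(1)=\{1,1\}$. By (\ref{gens}),
\begin{equation}\label{J}
J(\tX^m(1))=\{u^m,0\},\quad J((\tX')^m(1))=\{0,u^m\}\qquad(m\ge1).
\end{equation}

\section{\sc Core subalgebra and induced modules}
\subsection{\bf The structure theorem}
Consider the subalgebras
$$
\tH_{\tpi,Y}=\lan T,\tpi,Y,Y'\ran,\qquad
\tH_{\pi,\tX}=\lan T,\pi,\tX,\tX'\ran
$$
of $\bH$. The {\em core subalgebra} is their intersection $\core$.

\begin{theorem}\label{CORE}
(i) {\sf (Presentation)} The algebra $\core$ is generated by
$T$, $Y$, $Y'$, $\tX$, $\tX'$, with the defining relations
\begin{equation}\label{rel}
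\begin{aligned}
&TT'=\tX\tX'=\tX'\tX=YY'=Y'Y=0,\\
&\tX T=T'\tX'=YT'=TY'=\tX'Y=Y'\tX=0,\\
&T\tX=\tX'T',\quad T'Y=Y'T,\quad \tX Y'=-q^{1/2}Y\tX',\\
&\tX Y=q^{1/2}Y(\tX+\tX'),\quad \tX'Y'=q^{1/2}(Y+Y')\tX'.
\end{aligned}
\end{equation}

(ii) {\sf (PBW)} The following elements, with $l,m\ge0$, form a basis
of $\core$:
\begin{equation}\label{pbw}
\begin{gathered}
Y^l\tX^m,\qquad (Y')^l(\tX')^m\ \ (l+m>0),\\
Y^l(\tX')^m\ \ (lm>0),\qquad (Y')^l(\tX')^mT .
\end{gathered}
\end{equation}
There is also a basis of ordered monomials for any other ordering of the
groups $\{Y,Y'\}$, $\{\tX,\tX'\}$, $\{T\}$.

(iii) {\sf (Graded algebra)} Assign the type $(1,1)$ to $\tX,Y$, the type
$(2,2)$ to $\tX',Y'$, the type $(2,1)$ to $T$ and the type $(1,2)$ to
$P=\tX Y'$. These six elements have order one, and their images generate
$\gr\core$. The defining relations are $AB=0$ for generators $A,B$ of
types $(i,j),(i',j')$ with $j\ne i'$, together with
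\begin{equation}\label{grrel}
\begin{gathered}
T\tX=\tX'T,\quad TY=Y'T,\quad TP=\tX'Y',\quad PT=\tX Y,\\
PY'=q^{1/2}YP,\qquad \tX P=q^{1/2}P\tX',\\
\tX Y=q^{1/2}Y\tX,\qquad \tX'Y'=q^{1/2}Y'\tX'.
\end{gathered}
\end{equation}

(iv) {\sf (Induced modules)} Let $\delta=\pm1$. For the character
$T\mapsto0$, $\pi\mapsto\delta$ of $\lan T,\pi\ran$ and its restriction,
the natural maps
$$
\Ind_{\lan T,Y,Y'\ran}^{\core}\ \to\
\Ind_{\lan T,Y,Y'\ran}^{\tH_{\tpi,Y}}\ \to\ \Ind_{\lan T,\pi\ran}^{\bH}
$$
are isomorphisms. For the character $T'\mapsto0$, $\tpi\mapsto\delta$ of
$\lan T,\tpi\ran$, so are
$$
\Ind_{\lan T,\tX,\tX'\ran}^{\core}\ \to\
\Ind_{\lan T,\tX,\tX'\ran}^{\tH_{\pi,\tX}}\ \to\
\Ind_{\lan T,\tpi\ran}^{\bH}.
$$
Moreover, $J$ is an isomorphism of $\Pol$ onto $\Spin$.
\end{theorem}

\subsection{\bf Proof}
We identify $\bH$ with its image under $\rho$.

\subsubsection{\sf Generators}
The five elements belong to $\core$. In this paragraph only, we write
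matrices in the basis $\{1,1\},\{0,1\}$. Then $T'=e_{11}$, $T=-e_{22}$ and
$$
\pi=\mat{v}{v}{v^{-1}-v}{-v},\qquad \tpi=\mat{u}{u-u^{-1}}{-u}{-u}.
$$
Let $R\subset\mathbb T$ be generated by $u,v$. The matrices $Y,Y'$ are
upper triangular over $R$, and $\tX,\tX'$ are lower triangular over $R$.
Therefore
$$
\tH_{\tpi,Y}\subset\mat{R}{u^{-1}R}{uR}{R},\qquad
\tH_{\pi,\tX}\subset\mat{R}{vR}{v^{-1}R}{R};
$$
the right-hand sides are rings because $uR=Ru$ and $vR=Rv$. Thus $\core$
lies in $\left(\begin{smallmatrix}R&vR\\uR&R\end{smallmatrix}\right)$.
The latter ring is generated by the scalar matrices $u=\tX+\tX'$,
$v=Y+Y'$ and by $e_{11}=T'$, $ve_{12}=-Y'T$, $ue_{21}=T\tX$. Hence it
equals $\core$, and the five elements generate it.

\subsubsection{\sf Relations and PBW}
Relations (\ref{rel}) are immediate from (\ref{rho}) and (\ref{gens}).
Consider the abstract algebra they define. They rewrite any product of two
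generators from different groups as a combination of products in the
opposite order and shorter words. (The three relations containing $q$ can
be solved for $Y\tX'$, $Y\tX$, $Y'\tX'$.) So the ordered monomials span,
for any ordering of the groups.

Take the ordering in (\ref{pbw}). As $Y'\tX=0=\tX T$, the only nonzero
ordered monomials missing from the list are $Y^l(\tX')^mT$ with $l>0$.
For $m=0$ this is $-Y^l$. For $m>0$ we have $(\tX')^mT'=T\tX^m$, by
induction from $\tX'T'=T\tX$ and $\tX'\tX=0$. It gives
$Y^l(\tX')^mT'=-Y^l\tX^m$. Thus (\ref{pbw}) spans the abstract algebra.

In $\bH$, the elements (\ref{pbw}) other than $1$ have the symbols
\begin{equation}\label{pbwsym}
v^lu^me_{11},\quad v^lu^me_{22},\quad -v^lu^me_{12},\quad v^lu^me_{21}.
\end{equation}
Together with $1$, they are linearly independent. This proves (i) and the
first claim of (ii). For any other ordering, each ordered monomial is, up
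to a power of $q$, the product of some $v^lu^m$ and a complex matrix. A
maximal $\C$-independent family of these products is a $\C_q$-basis of
$\core$.

\subsubsection{\sf The graded algebra}
By Proposition \ref{FAITH}, $\gr\core$ has the basis formed by $1$ and
(\ref{pbwsym}). The symbols (\ref{symb}) and $[P]=uve_{12}$ have degree
one and satisfy the relations in (iii). Conversely, using these relations,
move $T,P$ to the right in any word and eliminate $TP$ and $PT$. Up to a
power of $q$, the result is zero or one of
$$
Y^l\tX^m,\quad (Y')^l(\tX')^m,\quad Y^l\tX^mP,\quad (Y')^l(\tX')^mT .
$$
Up to units, these words map bijectively onto the basis of $\gr\core$.
This proves (iii).

\subsubsection{\sf Induction}
Applying $\theta$ and changing the sign of $\pi$, we reduce (iv) to the
first chain with $\delta=1$. Let $M$ be any of its three modules. By (ii),
with the group $\{\tX,\tX'\}$ placed first, $\core(1)\subset M$ is spanned
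by the vectors $1$, $\tX^m(1)$, $(\tX')^m(1)$. This span is stable under
$\tpi$, when $\tpi$ acts, because
$$
\tpi(1)=\tX(1),\qquad \tpi\tX=T',\qquad \tpi\tX'=\tX\tpi-1 .
$$
It is stable under the involution $\pi$, when $\pi$ acts, because
$\pi\tX^m(1)=q^{m/2}(\tX')^m(1)$. So these vectors span $M$. By (\ref{J}),
the composition of $M\to\Pol$ with $J$ takes them to the basis of $\Spin$.
Hence they form a basis in each of the three modules, and (iv) follows.
\sq

\rmk
In \cite{CO1}, the order on $\core$ is restricted from $\tH_{\tpi,Y}$,
where it is defined by counting $T,T'$ in the words
$$
(\tX')^lTY^m,\quad \tX^l\tpi(Y')^m,\quad \tpi Y^m,\quad \tX^lY^m,\quad
(\tX')^l(Y')^m ,
$$
listed without repetitions. Their symbols contain, respectively,
$u^lv^me_{21}$, $u^{l+1}v^me_{12}$, $u^{-1}v^me_{21}$, $u^lv^me_{11}$,
$u^lv^me_{22}$, and each of these occurs in only one symbol. So this order
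is also $\deg[H]$, and agrees with ours.

\subsection{\bf Creation operators}
The nonsymmetric $q$-Hermite polynomials $\bE_n\in\Pol$ are the
nonsymmetric Macdonald polynomials at $t=0$. The standard intertwiner
recursion (see \cite[Chapter 2]{Ch1}) specializes to
\begin{equation}\label{rec}
\bE_0=1,\quad \bE_{m+1}=q^{m/2}X\pi(\bE_{-m}),\quad
\bE_{-m}=T'(\bE_m)\quad(m\ge0).
\end{equation}

\begin{theorem}\label{HERM}
For $m\ge1$, one has
$$
\bE_m=q^{m^2/4}\tX^m(1),\qquad
\bE_{-m}=q^{m^2/4}(\tX^m+(\tX')^m)(1).
$$
Equivalently,
\begin{equation}\label{JE}
J(\bE_m)=q^{m^2/4}\{u^m,0\},\qquad J(\bE_{-m})=q^{m^2/4}\{u^m,u^m\}.
\end{equation}
\end{theorem}
{\it Proof.}
Apply $J$ to (\ref{rec}), using $X\pi=q^{1/4}\tpi$,
$\tpi\{f,f\}=\{uf,0\}$ and $T'\{f,0\}=\{f,f\}$. \sq

\section{\sc Spinor Whittaker function}
\subsection{\bf Dunkl operators}
Put $\bu=\diag(u,u^{-1})$, $\psp=\rho(\pi)$ and
$$
U=\mat{1}{1-u^{-2}}{1}{-u^{-2}},\qquad \det U=-1 .
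$$
The spinor operators of \cite{ChM} and \cite[Section 5]{CO1}, written as
matrices, are
\begin{equation}\label{hats}
\hT'=\hT+1=Ue_{11},\qquad \hpi=U\bu^{-1},\qquad \hY^{-1}=U\psp,
\end{equation}
together with $\hX=\hpi\hT'$ and $\hX'=\hT\hpi$. Here $\hY$ is the Dunkl
operator.

The Gaussian $\ga(u)=\sum_{n\in\Z}q^{n^2/4}u^n$ is a function for $|q|<1$,
and may otherwise be treated as a symbol. It satisfies
$\ga(u^{-1})=\ga(u)$ and $\ga(q^{\mp1/2}u)=q^{-1/4}u^{\pm1}\ga(u)$, so
$$
\Psp:=\ga\,\psp\,\ga^{-1}=q^{1/4}\bu^{-1}\psp .
$$
Comparing (\ref{hats}) with (\ref{rho}), we obtain
\begin{equation}\label{twist}
\hT=\rho(T),\quad \hpi=\rho(\tpi),\quad
\ga\hY^{-1}\ga^{-1}=q^{1/4}\hpi\,\psp=\rho(X).
\end{equation}
Rewritten in the generators $T,\tpi,X^{-1}$, relations (\ref{nil})
therefore become
\begin{equation}\label{phirel}
\hT\hT'=0,\quad \hpi^2=1,\quad \hpi\hY\hpi=q^{-1/2}\hY^{-1},\quad
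\hT\hY^{-1}=\hY\hT'.
\end{equation}
These are the defining relations of the algebra $\bH^{\,\varphi}$ of
\cite{CO1}. Its {\em spinor representation} is $\Spin$ with the operators
$\hT$, $\hpi$, $\ga\hY\ga^{-1}$.

Let $\mathscr Y$ be the induced module from the second chain in
Theorem \ref{CORE}(iv), with $\delta=-1$.

\begin{theorem}\label{SPIN}
There is an antilinear bijection $\chi:\mathscr Y\to\Spin$,
$$
1\mapsto\{1,1\},\quad Y^m(1)\mapsto\{u^m,0\},\quad
(Y')^m(1)\mapsto\{0,u^m\}\quad(m\ge1).
$$
It transforms $T,\pi,X$ into $-\hT'$, $-\hpi$, $\ga\hY\ga^{-1}$. This
correspondence of generators is an antilinear isomorphism
$\bH\to\bH^{\,\varphi}$.
\end{theorem}
{\it Proof.}
The module $\mathscr Y$ is the twist of $\Pol$ by $\theta$. Put
$\chi(H(1))=J(\theta(H)(1))$. Then $\chi H=\rho(\theta(H))\chi$, and it
remains to use (\ref{J}) and (\ref{twist}). \sq

\subsection{\bf The reproducing kernel}
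\subsubsection{\sf Definitions}
We extend the scalars to $\C(q^{1/4})$ and put
$(q)_m=\prod_{j=1}^m(1-q^j)$. The spinor Whittaker function of
\cite{ChM,CO1} is $\Om=S/(\ga(u)\ga(\La))$, where
\begin{equation}\label{S}
\begin{split}
S=\sum_{m\ge0}\frac1{(q)_m}\Bigl(&q^{m^2/4}\,\bE_{-m}(\La)\{u^m,q^mu^m\}\\
&+q^{(m+1)^2/4}\,\bE_{m+1}(\La)\{0,u^{m+1}\}\Bigr).
\end{split}
\end{equation}
We work with $S$ as a power series in $u$. For $|q|<1$ it converges for
all $u$ and all $\La\ne0$. Indeed, applying $\rho(X^{\pm1})$ to (\ref{JE})
gives, for $m\ge1$,
$$
\bE_{m+1}=\La\bE_m+q^m\bE_{1-m},\qquad
\bE_{-m}=\bE_m+\La^{-1}\bE_{1-m},
$$
so $\bE_n(\La)$ grows at most exponentially in $|n|$.

Let $*$ be the antilinear conjugation inverting $\La$ and $u$. It commutes
with $v$ and $\pi_\La$, and
$$
T^\dag_\La:=*\,T'_\La\,*=s+(\La^2-1)^{-1}(s-1).
$$
Let $q^{\mp\lambda^2}$ be mutually inverse symbols that transform as
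$\ga(\La)^{\pm1}$ and are interchanged by $*$. The {\em algebraic
Whittaker function} is
$$
\Oa=(*\otimes\chi^{-1})(q^{\lambda^2}S),
$$
where $*$ acts on the functions of $\La$ and $\chi^{-1}$ on the spinors.
Write $\lan\,\cdot\,\ran$ for the constant term in $\La$ and set
$$
\mu=\sum_{n\in\Z}(-1)^nq^{n(n-1)/2}\La^{2n},\qquad
(\!(g,f)\!)=\lan fg^*\mu\ran^* .
$$

\begin{theorem}\label{WHIT}
(i) The function $\Om$ satisfies
$$
\hY\Om=\La^{-1}\Om,\qquad \hT\Om=T_\La\Om,\qquad \hpi\Om=\pi_\La\Om .
$$
Hence $\hX\Om=Y'_\La\Om$, $\hX'\Om=Y_\La\Om$ and
$$
X\Oa=\La\Oa,\quad -T\Oa=T_\La^\dag\Oa,\quad -\pi\Oa=\pi_\La\Oa .
$$

(ii) The formula $\mathbf B(g)=(\!(\Oa,g)\!)$ defines an antilinear
bijection $\Pol q^{-\lambda^2}\to\mathscr Y$. On operators it induces the
antilinear automorphism $T\mapsto-T'$, $\pi\mapsto-\pi$, $X\mapsto X^{-1}$
of $\bH$, denoted by $\nu_-\eta$ in \cite{CO1}. One has
$\mathbf B(q^{-\lambda^2})=1$ and, for $m\ge1$,
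\begin{align*}
\mathbf B(\bE_m\,q^{-\lambda^2})&=q^{-m^2/4}\,Y^m(1),\\
\mathbf B(\bE_{-m}\,q^{-\lambda^2})&=q^{-m^2/4}\,(Y^m+(Y')^m)(1).
\end{align*}
\end{theorem}

\subsubsection{\sf Proof of (i)}
We claim that
\begin{equation}\label{key}
\rho(H)S=H_\La S\qquad\text{for } H=T,\ \pi,\ X .
\end{equation}
Apply $J$ to the functions of $\La$, and call the new spinor variable $w$.
Then $S$ becomes a $2\times2$ matrix $\Sigma$, whose columns are spinors
in $u$ and whose rows are spinors in $w$. By (\ref{JE}), the coefficient
of $q^{m^2/2}(uw)^m/(q)_m$ in $\Sigma$ is
$$
\mat{1}{1}{q^m}{q^m}+(1-q^m)\mat{0}{0}{1}{0}=\mat{1}{1}{1}{q^m}.
$$
Thus
$$
\Sigma=\mat{F_0}{F_0}{F_0}{F_2},\qquad\text{where }
F_j=\sum_{m\ge0}\frac{q^{m(m+j)/2}}{(q)_m}(uw)^m .
$$
The $F_j$ are Euler's $q$-exponentials. Comparing coefficients gives
$v^{\pm1}F_j=F_{j\mp1}$ and $F_{-1}=(1+uw)F_1$.

Let $\sigma$ be the transposition of matrices combined with
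$u\leftrightarrow w$. The operator $H_\La$ now acts as
$\sigma\rho(H)\sigma$, and $\sigma\Sigma=\Sigma$. So (\ref{key}) says that
$\rho(H)\Sigma$ is $\sigma$-invariant. This is clear from
\begin{gather*}
\rho(T)\Sigma=\mat{0}{0}{0}{F_0-F_2},\qquad
\rho(\pi)\Sigma=F_1\mat{1+uw}{1}{1}{1},\\
\rho(X)\Sigma=q^{1/4}\rho(\tpi)\rho(\pi)\Sigma
=q^{1/4}F_1\mat{u+w}{u}{w}{0}.
\end{gather*}

The relations for $\hY$ and $\hT$ follow from (\ref{twist}) and
(\ref{key}). So does that for $\hpi$, because $\tpi=q^{1/4}\pi X^{-1}$
gives
$$
\hpi S=q^{1/4}\La^{-1}\pi_\La S=\ga(\La)\,\pi_\La\,\ga(\La)^{-1}S .
$$
The relations for $\hX,\hX'$ are products of these, and those for $\Oa$
are their translation by Theorem \ref{SPIN}.

\subsubsection{\sf Proof of (ii)}
The operators $\La,\pi_\La,T_\La$ are self-adjoint for the form
$\lan fg\mu\ran$. For $\pi_\La$, use $\pi_\La(\mu)=\mu$. For $T_\La$, write
$$
\bigl(T_\La(f)g-fT_\La(g)\bigr)\mu
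=\frac{s(f)g-fs(g)}{\La^{-1}-\La}\cdot\La^{-1}\mu .
$$
The fraction is an $s$-invariant Laurent polynomial and
$s(\La^{-1}\mu)=-\La^{-1}\mu$, so the constant term is zero.

By (\ref{key}), the map $L(f)=\lan Sf\mu\ran$ is therefore a homomorphism
from $\Pol$ to spinors of formal series in $u$. The spinor $L(1)$ is
killed by $T$, so it has the form $\{h,h\}$. It is fixed by $\pi$, so
$vh=h$ and $h$ is a constant. Setting $u=0$ gives $h=1$. Thus $L=J$, and
$$
\mathbf B(fq^{-\lambda^2})=\chi^{-1}\lan Sf\mu\ran=\chi^{-1}J(f).
$$
Bijectivity follows, and (\ref{JE}) gives the values of $\mathbf B$.
Finally, applying $T,\pi,X$ to $fq^{-\lambda^2}$ amounts to applying
$T,\tpi,X$ to $f$. The map $\chi^{-1}J$ transforms the latter into their
$\theta$-images $-T',-\pi,X^{-1}$. \sq

\section{\sc Large values of \texorpdfstring{$q$}{q}}
\subsection{\bf The twisted limit}
Now $|q|>1$ and $t=q^k$, where $k\to\infty$ through the positive integers.
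On spinors, the generators $X,T,Y$ of the $q,t$-DAHA act as $\bu$, $T_t$,
$Y_t=\psp T_t$. Here, with $s=e_{12}+e_{21}$,
\begin{align*}
T_t&=t^{1/2}s+\frac{t^{1/2}-t^{-1/2}}{\bu^2-1}(s-1)\\
&=\frac{t^{-1/2}}{1-u^2}\mat{t-1}{1-tu^2}{t-u^2}{(1-t)u^2}.
\end{align*}
Let $\kappa=\diag(1,t^{-1})\,u^{-k}v^k$. The twisted Ruijsenaars--Etingof
limit of an operator $A$ or a function $g$ is
$$
\RE(A)=\lim\kappa A\kappa^{-1},\qquad
\RE(g)=\lim\kappa\{g(u),g(u^{-1})\}.
$$

The nonsymmetric Macdonald polynomials are given, for $m\ge0$, by
\begin{equation}\label{Eexpl}
\begin{gathered}
E_{-m}=\sum_{j=0}^mc_{mj}\La^{2j-m},\qquad
E_{m+1}=\sum_{j=0}^mq^jc_{mj}\La^{m+1-2j},\\
c_{mj}=\prod_{i=0}^{j-1}
\frac{(1-q^{m-i})(1-tq^i)}{(1-q^{i+1})(1-tq^{m-i})};
\end{gathered}
\end{equation}
see \cite[Section 6.2]{Ma}. Let $\bE{}^\dag_n=\lim_{t\to\infty}E_n$.
Inverting $q$ and $t$ multiplies $c_{mj}$ by $q^j$, whence
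\begin{equation}\label{conjE}
(\bE{}^\dag_n)^*=\La^{-1}\bE_{1-n}\qquad(n\in\Z).
\end{equation}

The global spherical function for $|q|>1$ is
\begin{align*}
G^\ck=\frac{q^{k^2/4}}{\ga^*(u)\ga^*(\La)}\sum_{m\ge0}\frac1{n_m}
\Bigl(&q^{-\frac{m^2}4}t^{-\frac m2}E_{-m}(u)E_{-m}(\La)\\
+\,&q^{-\frac{(m+1)^2}4}t^{\frac{1-m}2}E_{m+1}(u)E_{m+1}(\La)\Bigr),
\end{align*}
where $n_m=\prod_{j=1}^m(1-q^j)(1-t^2q^j)(1-tq^j)^{-2}$. We use only this
definition, and none of the properties of $G^\ck$. The numerator of the
prefactor in \cite{CO1} is $\ga^*(t^{1/2})=q^{k^2/4}\ga^*(1)$. We drop the
constant $\ga^*(1)$, as does the formula for the limit given there. That
formula is $\Om^\ck=S^\ck/(\ga^*(u)\ga^*(\La))$, where
\begin{align*}
S^\ck=\sum_{m\ge0}\frac1{(q)_m^*}\Bigl(&q^{-m^2/4}\,
\bE{}^\dag_{-m}(\La)\{u^{-m},0\}\\
&+q^{-(m+1)^2/4}\,\bE{}^\dag_{m+1}(\La)\{u^{1-m},u^{-1-m}\}\Bigr).
\end{align*}

\subsection{\bf Main theorem}
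The operators in $\La$ are now those of the polynomial representation at
$t=\infty$, namely $\pi_\La$, $T^\dag_\La$ and their products.

\begin{theorem}\label{LARGE}
(i) The limits
\begin{gather*}
\hT^\ck=\RE(t^{-1/2}T_t),\qquad (\hT')^\ck=\RE(t^{-1/2}T_t^{-1}),\\
\hpi^\ck=\RE(\bu T_t),\qquad (\hY^{\pm1})^\ck=\RE(Y_t^{\pm1}),\\
\hX^\ck=\RE(t^{-1/2}\bu),\qquad (\hX')^\ck=\RE(t^{-1/2}\bu^{-1})
\end{gather*}
exist and satisfy the relations of the algebra $\bH^{\,\varphi\dag}$ of
\cite{CO1}. With hats and checks omitted, these are
\begin{gather}
T'=T-1,\quad YY^{-1}=1,\quad X=\pi T',\quad X'=T\pi,\label{dag1}\\
TT'=0,\quad \pi^2=1,\quad \pi Y\pi=q^{-1/2}Y^{-1},\quad TY^{-1}=YT'.
\label{dag2}
\end{gather}

(ii) One has $\RE(G^\ck)=\Om^\ck$ and
\begin{align*}
\hY^\ck\Om^\ck&=\La^{-1}\Om^\ck,&
\hpi^\ck\Om^\ck&=\pi_\La\Om^\ck,\\
\hT^\ck\Om^\ck&=T^\dag_\La\Om^\ck,&
(\hT')^\ck\Om^\ck&=(T^\dag_\La-1)\Om^\ck,\\
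\hX^\ck\Om^\ck&=(T^\dag_\La-1)\pi_\La\Om^\ck,&
(\hX')^\ck\Om^\ck&=\pi_\La T^\dag_\La\Om^\ck .
\end{align*}

(iii) One has $S=\Psp(\La\,(S^\ck)^*)$ and $\Om=\psp(\La\,(\Om^\ck)^*)$.
\end{theorem}

\subsubsection{\sf Proof of (i)}
Conjugation by $\kappa$ multiplies both $u$ and $v$ by $t^{-1/2}$, and
multiplies $e_{12},e_{21}$ by $t,t^{-1}$. With
$D=\diag(t^{1/2},t^{-1/2})$, it therefore sends $\bu$, $\psp$, $T_t$ to
$\bu D^{-1}$, $\psp D^{-1}$, $DN_t$, where
$$
N_t=\frac1{t-u^2}\mat{t-1}{t(1-u^2)}{t-t^{-1}u^2}{(1-t)u^2}
\ \longrightarrow\ \mat{1}{1-u^2}{1}{-u^2}=U^*.
$$
Since $U^*$ is invertible, all the limits exist:
\begin{gather*}
\hT^\ck=e_{11}U^*,\quad \hpi^\ck=\bu U^*,\quad
(\hY^{\pm1})^\ck=(\psp U^*)^{\pm1},\\
(\hT')^\ck=(U^*)^{-1}e_{22},\quad \hX^\ck=u^{-1}e_{22},\quad
(\hX')^\ck=u^{-1}e_{11}.
\end{gather*}
Multiplying these matrices gives (\ref{dag1}). Next, consider the
antilinear automorphism $A^\flat=(U^{-1}AU)^*$ of
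${\rm Mat}_2(\mathbb T)$. By (\ref{hats}),
\begin{equation}\label{flat}
(\hT')^\flat=\hT^\ck,\qquad \hpi^\flat=\hpi^\ck,\qquad
(\hY^{-1})^\flat=\hY^\ck .
\end{equation}
Applying $\flat$ to (\ref{phirel}) gives (\ref{dag2}).

\subsubsection{\sf Proof of (iii)}
By (\ref{conjE}),
\begin{align*}
\La\,(S^\ck)^*=\sum_{m\ge0}\frac1{(q)_m}\Bigl(
&q^{m^2/4}\,\bE_{m+1}\{u^m,0\}\\
&+q^{(m+1)^2/4}\,\bE_{-m}\{u^{m-1},u^{m+1}\}\Bigr).
\end{align*}
Since $\Psp\{u^a,0\}=q^{1/4+a/2}\{0,u^{a+1}\}$ and
$\Psp\{0,u^a\}=q^{1/4-a/2}\{u^{a-1},0\}$, the operator $\Psp$ takes this
sum to (\ref{S}) term by term. Dividing by $\ga(u)\ga(\La)$ gives the
second formula.

\subsubsection{\sf Proof of (ii)}
By (iii), (\ref{hats}) and Theorem \ref{WHIT}(i),
$$
U(\Om^\ck)^*=\La^{-1}U\psp\Om=\La^{-1}\hY^{-1}\Om=\Om .
$$
So $\Om^\ck=(U^{-1}\Om)^*$, and a relation $A\Om=B_\La\Om$ implies
$A^\flat\Om^\ck=(*B_\La*)\Om^\ck$. Theorem \ref{WHIT}(i) and (\ref{flat})
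now give the relations for $\hY^\ck,\hpi^\ck,\hT^\ck$. The other three
follow from (\ref{dag1}).

It remains to take the limit of $G^\ck$. The prefactor becomes
$1/(\ga^*(u)\ga^*(\La))$, because
$\ga^*(t^{-1/2}u)=q^{k^2/4}u^{-k}\ga^*(u)$. In the two components of the
spinor, the $j$-th monomial of $t^{-m/2}E_{-m}(u)$ comes with the powers
$\{t^{-j},t^{j-m-1}\}$, and that of $t^{(1-m)/2}E_{m+1}(u)$ comes with
$\{t^{j-m},t^{-j}\}$. Since $c_{m0}=1$, $q^mc_{mm}\to1$ and
$n_m\to(q)_m^*$, the termwise limit is $S^\ck$.

For $a\ge1$, the ratio $|1-q^a|/|q|^a$ lies between $1-|q|^{-1}$ and $2$.
Hence $c_{mj}$ and $1/n_m$ are at most exponential in $m$, uniformly in
$k$. The $m$-th term of the series is thus $O(C^m|q|^{-m^2/4})$, uniformly
in $k$ and locally uniformly in $u,\La\ne0$. This justifies the termwise
limit. \sq

\renewcommand\refname{\sc References}
\end{document}
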